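\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title{On the spectra and isospectral deformations of an inhomogeneous membrane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the eigenvalue problem $-\Delta\psi=z\rho\psi$ on a planar domain or a compact surface, where the mass $\rho$ is a finite positive measure, as in Krein's theory of strings. It is proved that a sequence $z_1<z_2<\dots$ obeying a polynomial separation condition is the entire spectrum of such a membrane if and only if $z_k=\Oh(k)$. Neither the surface nor the way its edge is tied plays any role, beyond deciding whether $z_1=0$. Moreover, every such spectrum is shared by an infinite-dimensional continuous family of membranes, parametrized by angles. In particular, a surface of any topology can be loaded so as to have exactly the frequencies of a certain uniform rectangular drum. The masses we construct are carried by Cantor sets.
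\end{abstract}

\tableofcontents

\section{Introduction}

Small transverse vibrations of a membrane of unit tension and mass distribution $\rho$, stretched over a region $\Omega$, obey $\rho f_{\tau\tau}=\Delta f$. The standing waves $f=\cos(\sqrt z\,\tau)\psi(x)$ are found from
\begin{equation}\label{eq:BVP}
-\Delta\psi=z\rho\psi\quad\text{in }\Omega,\qquad \partial_\nu\psi+h\psi=0\quad\text{on }\partial\Omega,
\end{equation}
where $h=0$ describes a free edge and $h=\infty$ a clamped one.

In one dimension \eqref{eq:BVP} is the inhomogeneous string. M.G. Krein saw that its inverse theory becomes complete once $\rho$ is allowed to be an arbitrary positive measure \cite{KK,DM}. One then knows which sequences are spectra, and that each spectrum belongs to many strings. Colville, Gomez and Szmigielski \cite{CGS} constructed isospectral flows of the mass for all Dirichlet, Neumann and Robin conditions, and showed that these flows are linear on the spectral side.

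Much less is known in two dimensions. Colin de Verdi\`ere \cite{CdV} proved that any \emph{finite} strictly increasing list is the beginning of the nonzero spectrum of a metric on a given closed surface; see \cite{He,HW} for Dirichlet and Robin conditions. For singular metrics, certain non-classical Weyl \emph{asymptotics} can be prescribed \cite{CPR}. In the opposite direction, the bounds of Korevaar \cite{Kor} and of Grigor'yan, Netrusov and Yau \cite{GNY} force $z_k=\Oh(k)$, however singular the mass may be. The known isospectral membranes come from conformal changes of variables \cite{Got} or from finite group constructions \cite{Sun,GWW,HST}. The latter give finite families. Continuous families exist in higher dimensions \cite{GW}, but not among closed surfaces of negative curvature \cite{GK}.

We consider two questions:
\begin{enumerate}
\item which infinite sequences are the spectrum of \eqref{eq:BVP} for some positive measure $\rho$?
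\item can the mass be deformed continuously, other than by conformal maps, while all eigenvalues stay fixed?
\end{enumerate}

Our main result, Theorem \ref{thm:main}, concerns sequences $0<z_1<z_2<\dots\to\infty$ such that, for some $c,A>0$,
\begin{equation}\label{eq:S}
\boxed{\ \frac1{z_k}-\frac1{z_l}\ \geq\ \frac ck\Big(\frac{l-k}{l}\Big)^{A}\qquad\text{for all }k<l.\ }
\end{equation}
Every such sequence is the exact spectrum of a finite measure, on every smooth domain and for every clamped or elastically tied edge. The measure belongs to an isospectral family with infinitely many continuous parameters. After division by its total mass, it can be taken as close as we please to any given distribution. The limit $l\to\infty$ of \eqref{eq:S} is precisely the necessary condition $z_k=\Oh(k)$. Consequently the first question is answered completely for polynomially separated sequences (Corollary \ref{cor:iff}). This includes the borderline growth $z_k\asymp k$ of ordinary drums.

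There are two limitations. We do not claim that the separation in \eqref{eq:S} is necessary. Also, our measures are singular and of small total mass, so the second question for bounded or smooth densities is not settled here.

Two ideas are borrowed. The first is that ultrametric kernels are diagonalized by Haar functions, with eigenvalues that can be assigned freely; this is the theory of hierarchical Laplacians \cite{Koz,BK}. The second, due to Craig \cite{Cra} and P\"oschel \cite{Pos}, is to handle small divisors by fixing the eigenvalues in advance and solving for the diagonal of the matrix. We use the fact that the planar Green's function is nearly ultrametric on a thin Cantor set. Two obstacles then have to be overcome. The error couples distant Haar functions too strongly, which we cure by making the mass locally an equilibrium measure. The divisors are exponentially small in the distance, and we replace the usual quadratic iteration by an induction along the tree.

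Section \ref{sec:membrane} fixes the setting and recalls the necessary condition. Section \ref{sec:cantor} introduces the Cantor membranes and their twists, and section \ref{sec:coupling} estimates the coupling of their modes. The main theorem is proved in section \ref{sec:iso} and illustrated in section \ref{sec:examples}. The small divisor problem is solved in the appendix.

\section{Inhomogeneous membrane and its boundary conditions}\label{sec:membrane}

Let $\Omega$ be a compact connected smooth Riemannian surface with smooth, possibly empty, boundary. The basic case is the closure of a planar domain. The coefficient $h$ is a smooth nonnegative function, or $h\equiv\infty$. We call the membrane \emph{free} if $\partial\Omega=\emptyset$ or $h\equiv0$, and \emph{tied} otherwise. Its energy is $\int|\nabla\psi|^2+\int_{\partial\Omega}h\psi^2$ on $H^1$, or $\int|\nabla\psi|^2$ on $H^1_0$ when $h\equiv\infty$.

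\begin{definition}
A \emph{mass} is a nonzero finite positive measure $\rho$ on the interior of $\Omega$ for which restriction of smooth functions extends to a compact map $\iota$ from the energy space to $L^2(\rho)$. Its \emph{spectrum} $z_1\leq z_2\leq\dots$ consists of the min-max values of the energy divided by $\int\psi^2d\rho$.
\end{definition}

These are the eigenvalues of the weak form of \eqref{eq:BVP}. Let $G$ be $2\pi$ times the Green's function, or $2\pi$ times the Neumann function in the free case. In the interior it is smooth off the diagonal, and in an isothermal coordinate
\begin{equation}\label{eq:G}
G(x,x')=-\log|x-x'|+R(x,x'),\qquad R\text{ smooth}.
\end{equation}
The surface and the boundary condition will enter only through the smooth terms.

For $\rho$ compactly supported in the interior, let $K$ be the integral operator with kernel $G$ on $L^2(\rho)$. We use the usual reduction to an integral equation. In the tied case $K=2\pi\iota\iota^*$. Thus $\rho$ is a mass exactly when $K$ is compact, and the nonzero eigenvalues of $K$ are the numbers $2\pi/z_k$. In the free case $z_1=0$, and the numbers $2\pi/z_k$, $k\geq2$, are the nonzero eigenvalues of the compression of $K$ to the functions of $\rho$-mean zero.

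The following fact is known \cite{Kor,GNY}; we recall how it is derived.

\begin{proposition}\label{prop:nec}
The spectrum of every mass satisfies $z_k=\Oh(k)$.
\end{proposition}
\begin{proof}
Let $\rho'\neq0$ be the restriction of $\rho$ to a compact subset of an isothermal disk. It has no atoms, since points have zero capacity. By \cite[Theorem 1.1]{GNY}, for every $k$ there are $k$ annuli $\{r_i\leq|x-x_i|<r_i'\}$, each of $\rho'$-measure at least $c_0\rho'(\R^2)/k$, whose doubles $\{r_i/2\leq|x-x_i|<2r_i'\}$ are disjoint. Here $c_0>0$ is absolute. Take radial cutoffs equal to $1$ on the annuli and vanishing outside the doubles. Multiply them by a fixed cutoff of the disk which equals $1$ on the support of $\rho'$. We obtain $k$ disjointly supported functions of uniformly bounded energy, and the min-max principle gives the claim.
\end{proof}

\section{Cantor membranes and their deformations}\label{sec:cantor}

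From now on we fix a sequence satisfying \eqref{eq:S} and put
\[
B=2^A,\qquad \lambda=\frac1{8B},\qquad \gamma=\pi c\,4^{-A}.
\]

\subsection{Placing the spectrum on a tree}
Let $\T$ be the tree of finite binary words $v=v_1\dots v_j$, in which $v$ has the children $v0$ and $v1$. We add a root $*$ whose only child is the empty word. We write $|v|=j$ and $|*|=-1$, denote the tree distance by $d$, and write $v\succeq w$ if $v$ is $w$ or a descendant of $w$. Put $\sigma_v=2^{-|v|}$. The formulas
\[
k(*)=1,\qquad k(v)=2^{j}+1+\sum_{i=1}^j v_i2^{i-1}
\]
enumerate $\T$. To the vertex $v$ we assign the number $\kappa_v=2\pi/z_{k(v)}$. Because the digits are read backwards, close eigenvalues are sent to distant vertices.

\begin{lemma}\label{lem:sep}
If $u\neq v$ and $u,v\succeq w$, then $|\kappa_u-\kappa_v|\geq\gamma\,\sigma_vB^{-d(v,w)}$.
\end{lemma}
\begin{proof}
Let $k<l$ be the two indices. For $w\ne*$ they are congruent modulo $2^{|w|}$, so $l-k\geq2^{|w|}$ in all cases. Also $k\leq k(v)\leq2^{|v|+1}$. Hence $1/k\geq\sigma_v/2$ and $(l-k)/l\geq2^{-d(v,w)-2}$. Now apply \eqref{eq:S}.
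\end{proof}

\subsection{Lengths and twists}
Fix $p\geq0$ and $2^p$ distinct interior points $X_w$, indexed by the words of length $p$. Choose disjoint closed isothermal disks in the interior, each identified with the unit disk so that $X_w$ is its centre. Constants $C$ may depend on these choices and on $\Omega,h,c,A$, but on nothing else.

Let $M>0$ be small. On the space of infinite binary words $\omega$, let $[v]$ be the set of words beginning with $v$, and $\one_v$ its indicator. Let $\mm$ be the measure with $\mm([v])=m_v=M\sigma_v$. We write $\omega|j$ for the first $j$ letters of $\omega$, and $n(\omega,\omega')$ for the length of the longest common prefix.

\begin{definition}[Cantor membranes]
Given large positive \emph{lengths} $\ell_v$ and real \emph{twists} $\theta_v$ for $|v|\geq p$, set
\begin{equation}\label{eq:x}
s_v=\sum_{w\preceq v,\ |w|\geq p}\ell_w,\qquad a_v=e^{-s_v+i\theta_v},\qquad
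x(\omega)=\sum_{j\geq p}\big(\omega_{j+1}-\tfrac12\big)a_{\omega|j}.
\end{equation}
The complex number $x(\omega)$ is read as a point of the disk around $X_{\omega|p}$. The measure $\rho$ is the image of $\mm$ under $x$.
\end{definition}

Suppose that $\omega\in[v1]$ and $\omega'\in[v0]$, where $|v|\geq p$. Then
\begin{equation}\label{eq:zeta}
x(\omega)-x(\omega')=a_v(1+\zeta),\qquad
\zeta=\sum_{j>|v|}\frac{(\omega_{j+1}-\frac12)a_{\omega|j}-(\omega'_{j+1}-\frac12)a_{\omega'|j}}{a_v},
\end{equation}
and $\zeta$ is small. Thus $x$ is injective, and we identify $L^2(\rho)$ with $L^2(\mm)$. By \eqref{eq:G}, the kernel of $K$ at $(\omega,\omega')$ equals $s_v+W(\omega,\omega')$, where
\[
W(\omega,\omega')=-\log|1+\zeta|+R(x(\omega),x(\omega')).
\]
When $n(\omega,\omega')<p$ we put $W(\omega,\omega')=G(x(\omega),x(\omega'))$. This defines a symmetric kernel $W$ off the diagonal. If $P_w$ is the orthogonal projection onto the span of $\one_w$, then
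\begin{equation}\label{eq:split}
\boxed{\ K=\sum_{|w|\geq p}m_w\ell_wP_w+W.\ }
\end{equation}

The sum in \eqref{eq:split} does not depend on the twists, and it can be diagonalized explicitly. For $|w|>p$ let $w^-$ be the parent of $w$. For $|w|=p$ let $w\mapsto w^-$ be any fixed bijection onto the $2^p$ vertices with $|v|<p$. The functions
\[
\chi_v=\frac{\one_{v1}-\one_{v0}}{\sqrt{m_v}}\quad(|v|\geq p),\qquad
\chi_{w^-}=\frac{\one_w}{\sqrt{m_w}}\quad(|w|=p)
\]
form an orthonormal basis indexed by $\T$. All matrices below refer to this basis.

\begin{lemma}\label{lem:haar}
If $t_v\to0$ as $|v|\to\infty$, then $\sum_{|w|\geq p}(t_{w^-}-t_w)P_w=\diag(t)$. The sum, taken generation by generation, converges in norm.
\end{lemma}
\begin{proof}
The sum over $p\leq|w|\leq J$ equals
\[
\sum_{|w|=p}t_{w^-}P_w+\sum_{p\leq|v|<J}t_v(P_{v0}+P_{v1}-P_v)-\sum_{|w|=J}t_wP_w .
\]
Here $P_{v0}+P_{v1}-P_v$ is the projection onto $\chi_v$, and the last sum has norm $\max_{|w|=J}|t_w|$.
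\end{proof}

If $W$ were absent, the lengths $\ell^0_w=(\kappa_{w^-}-\kappa_w)/m_w$ would therefore solve our problem. Since $k(w^-)<k(w)$, Lemma \ref{lem:sep} gives
\[
\ell_w^0\geq 2L,\qquad\text{where}\quad L=\frac{\gamma B^{-p-1}}{2M}.
\]
We will look for the true lengths in the form
\[
\ell_w=\ell^0_w+y_w,\qquad\|y\|_\infty\leq L.
\]
All of them are then at least $L$, and $L\to\infty$ as $M\to0$.

\section{Coupling of the modes}\label{sec:coupling}

For a symmetric kernel $W$, let $[\![W]\!]$ be the least constant such that $|W|\leq[\![W]\!]$ and
\begin{equation}\label{eq:holder}
|W(\omega,\omega')-W(\tilde\omega,\omega')|\leq[\![W]\!]\,\lambda^{2(n(\omega,\tilde\omega)-n(\omega,\omega'))}
\quad\text{whenever }n(\omega,\tilde\omega)>n(\omega,\omega').
\end{equation}
For a symmetric matrix $E$ indexed by vertices, put
\[
\|E\|_\lambda=\sup_{u,v}\frac{|E_{uv}|}{\sqrt{\sigma_u\sigma_v}\,\lambda^{d(u,v)}}.
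\]

\begin{lemma}\label{lem:W}
For small $M$ the kernel $W=W(y,\theta)$ of \eqref{eq:split} satisfies $[\![W]\!]\leq C$ and
\[
[\![W(y,\theta)-W(y',\theta')]\!]\leq C\varepsilon\,\big(\|y-y'\|_\infty+\|\theta-\theta'\|_\infty\big),
\]
where $\varepsilon=\varepsilon(M)\to0$ as $M\to0$.
\end{lemma}
\begin{proof}
Let a dot denote the derivative in a direction $(\dot y,\dot\theta)$ whose entries are bounded by $1$. Consider $b=a_u/a_v$ with $u\succeq v$ and $r=|u|-|v|\geq1$, or $b=a_u$ with $r=|u|-p+1$. In both cases
\[
|b|+|\dot b|\leq(r+3)e^{-Lr}\leq\varepsilon\lambda^{2r},
\]
with $\varepsilon\to0$ as $L\to\infty$. Hence $x,\zeta,\dot x,\dot\zeta$ are all $\Oh(\varepsilon)$. The kernel is one of finitely many fixed smooth functions of $\zeta$, $x(\omega)$ and $x(\omega')$. This gives $|W|\leq C$ and $|\dot W|\leq C\varepsilon$.

Now replace $\omega$ by $\tilde\omega$, where $n=n(\omega,\tilde\omega)>n'=n(\omega,\omega')$. If $n<p$, then \eqref{eq:holder} for $W$ and $\dot W$ follows from the bounds just obtained. If $n\geq p$, only the terms with $j\geq n$ change in \eqref{eq:x} and \eqref{eq:zeta}. So $x,\zeta,\dot x,\dot\zeta$ change by at most $C\varepsilon\lambda^{2(n-n')}$. Therefore $[\![W]\!]\leq C$ and $[\![\dot W]\!]\leq C\varepsilon$. It remains to integrate along a segment.
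\end{proof}

The entries of $W$ between a vertex and its remote ancestors need not decay fast enough for $\|W\|_\lambda$ to be finite. The next lemma shows that the slowly decaying part has the same form as the sum in \eqref{eq:split}. It can thus be absorbed into the lengths.

\begin{lemma}\label{lem:E}
Every symmetric kernel with $[\![W]\!]<\infty$ has a decomposition
\[
W=\sum_{|w|\geq p}\beta_wP_w+E,\qquad |\beta_w|\leq Cm_w[\![W]\!],\qquad \|E\|_\lambda\leq CM[\![W]\!],
\]
in which $\beta$ and $E$ depend linearly on $W$.
\end{lemma}
\begin{proof}
We may assume that $[\![W]\!]=1$. Put
\[
g(\omega)=\int_{[\omega|p]}W(\omega,\omega')\,d\mm(\omega'),
\]
and let $g_w$ be the mean of $g$ over $[w]$. Define $\beta_w=g_w$ for $|w|=p$, and $\beta_w=g_w-g_{w^-}$ for $|w|>p$. The words $\omega'$ with $n(\omega,\omega')=i$ have measure at most $M2^{-i}$. Hence, for $|v|\geq p$, the oscillation of $g$ on $[v]$ is at most
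\[
2m_v+\sum_{i<|v|}M2^{-i}\lambda^{2(|v|-i)}\leq Cm_v .
\]
This proves the bound on $\beta$. In particular $\sum\beta_wP_w$ converges in norm, which defines $E$. The sum of the $\beta_w$ along $\omega$ telescopes to $g(\omega)$, so
\begin{equation}\label{eq:equil}
E\one_w=0\quad\text{on }[w],\qquad |w|=p.
\end{equation}

Let $|v|\geq p$. Then $P_w\chi_v=0$ unless $w$ is a strict descendant of $v$. It follows that $|E_{vv}|\leq Cm_v$, and that $E\chi_v=W\chi_v$ outside $[v]$. Since $\chi_v$ has mean zero, \eqref{eq:holder} gives
\begin{equation}\label{eq:far}
|E\chi_v(\omega')|\leq\sqrt{m_v}\,\lambda^{2(|v|-i)}
\end{equation}
whenever the longest common prefix of $\omega'$ and $v$ has length $i<|v|$.

The finitely many entries with $|u|,|v|<p$ are $\Oh(M)$, as required. It remains to treat $u\neq v$ with $|u|\leq|v|$ and $|v|\geq p$. Let $w\preceq v$ have length $p$. There are three cases.
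\begin{enumerate}
\item The support of $\chi_u$ is disjoint from $[v]$. Then $i$ is constant on this support, and $d(u,v)\leq2(|v|-i)+2p$. As $\int|\chi_u|\,d\mm\leq\sqrt{M\sigma_u}$, the required bound follows from \eqref{eq:far}.
\item $\chi_u$ is a multiple of $\one_w$. Then $E_{uv}=0$ by \eqref{eq:equil}.
\item $u$ is a strict ancestor of $v$ and $|u|\geq p$. By \eqref{eq:equil} we may subtract any multiple of $\one_w$ from $\chi_u$. We choose it so that the difference vanishes on the half of $[u]$ containing $[v]$. The difference is bounded by $2m_u^{-1/2}$, and $i\leq|u|$ on its support. Thus
\[
|E_{uv}|\leq2\sqrt{\frac{m_v}{m_u}}\sum_{i\leq|u|}M2^{-i}\lambda^{2(|v|-i)}\leq C\sqrt{m_um_v}\,\lambda^{2d(u,v)}.\qedhere
\]
\end{enumerate}
\end{proof}

\section{Isospectrality for general boundary conditions}\label{sec:iso}

The effect of $E$ on the eigenvalues will be cancelled by a change of the diagonal. Let $\T_J$ be the set of vertices with $|v|\leq J$. The following proposition is proved in the appendix.

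\begin{proposition}\label{prop:inverse}
There are $\eta_0,C_0>0$, depending only on $c$ and $A$, with the following property. For every $J$ and every real symmetric matrix $E$ on $\T_J$ with $\|E\|_\lambda\leq\eta_0$, there is a real vector $\delta(E)$ such that $\diag(\kappa+\delta(E))+E$ has exactly the eigenvalues $\kappa_v$, $v\in\T_J$. Moreover,
\[
\delta(0)=0,\qquad|\delta_v(E)-\delta_v(E')|\leq C_0\,\sigma_v\|E-E'\|_\lambda .
\]
\end{proposition}

We can now answer the questions of the introduction.

\begin{theorem}\label{thm:main}
Let the membrane be tied, and let $0<z_1<z_2<\dots\to\infty$ satisfy \eqref{eq:S}. Let $\mathcal U$ be a nonempty weakly open set of probability measures on $\Omega$. For every sufficiently small $M>0$ there is a family of masses $\rho_\theta$ of total mass $M$, indexed by $\theta\in(\R/2\pi\mathbf Z)^{\mathbf N}$, such that:
\begin{enumerate}
\item the spectrum of every $\rho_\theta$ is exactly $z_1,z_2,\dots$;
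\item $\theta\mapsto\rho_\theta$ is Lipschitz from the uniform distance to the Wasserstein distance;
\item $\theta\mapsto\rho_\theta$ is injective on $[0,\pi)^{\mathbf N}$;
\item $\rho_\theta/M\in\mathcal U$ for all $\theta$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $p$ and the points $X_w$ so that $2^{-p}\sum\delta_{X_w}\in\mathcal U$. As $M\to0$, the sets $x([w])$ shrink to the points $X_w$, uniformly in $y$ and $\theta$. So item (4) holds for small $M$. We identify $\mathbf N$ with the set of vertices with $|v|\geq p$.

\emph{Finitely many eigenvalues.} Fix $J\geq p$. Given $(y,\theta)$, decompose $W(y,\theta)$ by Lemma \ref{lem:E}. By Lemma \ref{lem:W}, $\|E\|_\lambda\leq CM\leq\eta_0$ for small $M$. Apply Proposition \ref{prop:inverse} to the restriction of $E$ to $\T_J$, and extend $\delta$ by zero. Define
\[
\Phi_J(y,\theta)_w=\frac{\delta_{w^-}-\delta_w-\beta_w}{m_w},\qquad|w|\geq p .
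\]
We have $|\delta_v|\leq CM\sigma_v$, $|\beta_w|\leq CM\sigma_w$ and $\sigma_{w^-}\leq C\sigma_w$. Therefore $\|\Phi_J\|_\infty\leq C$. The same estimates for differences show that $\Phi_J$ is Lipschitz in $(y,\theta)$ with constant $C\varepsilon$. None of these constants depends on $J$ or $M$.

We take $M$ so small that $C\leq L$ and $C\varepsilon\leq\frac12$. Then $\Phi_J(\cdot,\theta)$ has a unique fixed point $y^J(\theta)$ in the ball $\|y\|_\infty\leq L$. It is $2\pi$-periodic and $1$-Lipschitz in $\theta$. Let $\beta^J,E^J,\delta^J$ be the corresponding data, and put $t^J=\kappa+\delta^J$. The fixed point equation reads
\begin{equation}\label{eq:fixed}
m_w(\ell^0_w+y^J_w)=t^J_{w^-}-t^J_w-\beta^J_w .
\end{equation}

\emph{All eigenvalues.} Let $J\to\infty$ along a free ultrafilter, the same for all $\theta$. Each coordinate of $y^J$ and of $t^J$ is bounded, so it has a limit. Call the limits $y=y(\theta)$ and $t$. The map $y(\theta)$ is again periodic and $1$-Lipschitz, and $|t_v-\kappa_v|\leq CM\sigma_v$. Let $\rho_\theta$ be the Cantor membrane with lengths $\ell^0+y(\theta)$ and twists $\theta$.

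By dominated convergence, each $\beta_w$ and each $E_{uv}$ is continuous in $y$ for the product topology. Hence \eqref{eq:fixed} passes to the limit. Combining it with \eqref{eq:split} and Lemmas \ref{lem:haar} and \ref{lem:E}, we find that the operator of $\rho_\theta$ is
\[
\boxed{\ K=\diag(t)+E.\ }
\]
Let $H^J$ be the restriction of $\diag(t^J)+E^J$ to $\T_J$, extended by zero. Its nonzero eigenvalues are $2\pi/z_k$, $k\leq2^{J+1}$, and $H^J\to K$ entrywise. The entries of all these matrices are dominated by those of
\[
\diag(\kappa)+CM\big(\sqrt{\sigma_u}\,\lambda^{d(u,v)}\sqrt{\sigma_v}\big)_{u,v}.
\]
This operator is compact, because $\kappa_v,\sigma_v\to0$ and the matrix $(\lambda^{d(u,v)})$ is bounded by Schur's test. Consequently $H^J\to K$ in norm. So $K$ is compact, and its nonzero eigenvalues are exactly the numbers $2\pi/z_k$, each of them simple. This proves item (1).

\emph{Dependence on the twists.} The bound on $\dot x$ in the proof of Lemma \ref{lem:W} shows that $x(\omega)$ is Lipschitz in $\theta$, uniformly in $\omega$. This gives item (2).

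For item (3) we recover $\theta$ from $\rho_\theta$ one generation at a time. For $|v|=p$, the set $x([v])$ is the part of the support lying in the disk around $X_v$. Suppose that $x([v])$ is known. By \eqref{eq:zeta}, its two halves $x([v0])$ and $x([v1])$ have diameters smaller than their mutual distance. A set has at most one such partition into two parts. In \eqref{eq:x}, every term with $j>|v|$ has mean zero on each half. So the centres of mass of the halves differ by $\pm a_v$. The condition $\theta_v\in[0,\pi)$ determines $\theta_v$, and also tells us which half is $x([v1])$.
\end{proof}

\begin{theorem}\label{thm:free}
Let the membrane be free, and let $0=z_1<z_2<\dots\to\infty$ satisfy \eqref{eq:S} for $2\leq k<l$. Then for every sufficiently small $M$ there are masses $\rho_\theta$ of total mass $M$ with properties (1)--(3) of Theorem \ref{thm:main}.
\end{theorem}
\begin{proof}
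Replace $z_1$ by $z_2/2$, so that \eqref{eq:S} holds for all $k<l$ after decreasing $c$. Repeat the preceding proof with $p=0$ and with the Neumann function. By \eqref{eq:equil}, the constant function $\chi_*$ is an eigenfunction of $K$. Its eigenvalue $t_*$ is one of the $\kappa_v$ and lies within $CM$ of $\kappa_*$. Hence $t_*=\kappa_*$ for small $M$. The compression of $K$ to the functions of mean zero therefore has the nonzero eigenvalues $2\pi/z_k$, $k\geq2$.
\end{proof}

Call an increasing sequence \emph{polynomially separated} if, for some $c,A>0$,
\begin{equation}\label{eq:H}
\frac{z_l-z_k}{z_l}\geq c\Big(\frac{l-k}{l}\Big)^A\qquad\text{for all }k<l.
\end{equation}

\begin{corollary}\label{cor:iff}
Let $z_1<z_2<\dots$ be polynomially separated, with $z_1>0$ in the tied case and $z_1=0$ in the free case. It is the spectrum of a mass on $\Omega$ if and only if
\[
\boxed{\ \sup_k\ z_k/k<\infty.\ }
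\]
In that case it is the spectrum of an infinite-dimensional continuous family of masses.
\end{corollary}
\begin{proof}
Necessity is Proposition \ref{prop:nec}. Conversely, \eqref{eq:H} with $l=2k$ shows that $z_k\to\infty$. Dividing \eqref{eq:H} by $z_k=\Oh(k)$, whenever $z_k>0$, gives \eqref{eq:S}. Now apply Theorem \ref{thm:main} or Theorem \ref{thm:free}.
\end{proof}

\begin{remark}
Every bounded sequence $\xi$ of angular velocities gives an isospectral deformation $t\mapsto\rho_{\theta+t\xi}$. It is defined for all real $t$, and every particle moves with bounded speed. These motions commute and are linear in the twists, which thus play the part that the logarithms of the residues of the Weyl function play in \cite{CGS}. Conformal maps cannot account for the family, since the conformal group of $\Omega$ is finite-dimensional.
\end{remark}

\section{Examples of spectra}\label{sec:examples}

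\begin{example}
For $s>0$ the sequence $z_k=k^s$ satisfies \eqref{eq:H} with $A=1$. It is therefore the spectrum of a tied membrane exactly when $s\leq1$. In particular, every smooth planar domain carries infinite-dimensional families of clamped membranes with eigenvalues $1,2,3,\dots$.
\end{example}

\begin{example}\label{ex:weyl}
Suppose that, for some positive $a,\alpha,b,c_1$,
\[
z_k=ak+\Oh(k^{1-\alpha}),\qquad z_{k+1}-z_k\geq c_1k^{-b}.
\]
If $l-k\geq C_1l^{1-\alpha}$ with $C_1$ large, then $z_l-z_k\geq a(l-k)/2$. Otherwise $(l-k)/l\leq C_1l^{-\alpha}$, while $(z_l-z_k)/z_l$ is at least a constant times $l^{-b-1}$. So \eqref{eq:H} holds with $A=\max(1,(b+1)/\alpha)$. Thus every sequence which obeys Weyl's law with a power remainder and has polynomial gaps is a spectrum, on every surface.
\end{example}

\begin{example}
The uniform clamped rectangle with sides $1$ and $2^{-1/4}$ has the eigenvalues $\pi^2(i^2+\sqrt2\,j^2)$, $i,j\geq1$. They are simple, and counting lattice points gives $z_k=ak+\Oh(\sqrt k)$. For integers $P,Q$, not both zero, we have $|P+\sqrt2\,Q|\geq(|P|+\sqrt2\,|Q|)^{-1}$. Hence $z_{k+1}-z_k\geq c_1/k$, and Example \ref{ex:weyl} applies.

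A disk, an annulus, or any other smooth domain, with a clamped or an elastically tied edge, can therefore be loaded so as to have exactly the frequencies of this rectangle. Taking $i,j\geq0$ and using Theorem \ref{thm:free}, we obtain masses on the sphere and on closed surfaces of every genus, all isospectral to the uniform free rectangle.
\end{example}

\begin{remark}
When $z_k\asymp k$, as in the last two examples, the lengths $\ell_w$ are bounded above. Distinct sets $x([v])$ of generation $j$ are then at least $e^{-C'(j+1)}$ apart, with $C'$ depending on $M$. So a disk of radius $r$ has mass $\Oh(r^{\alpha'})$ for some $\alpha'>0$, and the support has positive Hausdorff dimension.
\end{remark}

\section{Appendix: an inverse eigenvalue problem on a tree}

We prove Proposition \ref{prop:inverse}. All vertices here belong to $\T_J$, and the constants $C$ depend only on $c$ and $A$. We write $\eta=\|E\|_\lambda\leq\eta_0$ and $H=\diag(\kappa+\delta)+E$.

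Let $H^w$ be the restriction of $H$ to the vertices $u\succeq w$. Label its eigenvalues $\mu^w_u$, $u\succeq w$, so that they are in the same order as the numbers $\kappa_u$. Put $\tau=\gamma/(4B)$. We call the pair $(E,\delta)$ \emph{admissible} if $\mu^*_u=\kappa_u$ for all $u$ and
\begin{equation}\label{eq:adm}
|H_{uu}-\kappa_u|\leq\tau\sigma_u,\qquad|\mu^w_u-\kappa_u|\leq\tau\sigma_uB^{-d(u,w)}\qquad\text{for all }u\succeq w.
\end{equation}
By Lemma \ref{lem:sep}, every $H^w$ then has simple spectrum. Let $\psi^w_u$ be its unit eigenvectors, and let $\mathbf e_u$ be the coordinate vectors.

\begin{lemma}\label{lem:apriori}
If $\eta_0$ is small, every admissible pair satisfies \eqref{eq:adm} with $8\eta$ in place of $\tau$. Moreover, for a suitable choice of signs,
\begin{equation}\label{eq:loc}
\big\|\sqrt\sigma\,(\psi^*_u-\mathbf e_u)\big\|_{\ell^2}\leq C\eta\sqrt{\sigma_u}.
\end{equation}
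\end{lemma}
\begin{proof}
For a vertex $w$ and for $v\succeq w$, put $d_v=d(v,w)$ and
\[
f_v=\sqrt{\sigma_v}\,(2\lambda)^{d_v},\qquad q_v=\sigma_vB^{-d_v},\qquad
F_w(\psi)=\sum_{v\succeq w}\lambda^{d_v}\sqrt{\sigma_v}\,|\psi(v)|.
\]
At most $2^j$ vertices have $d_v=j$, and $\sigma_v=2^{-d_v}\sigma_w$. Our choice of $\lambda$ therefore gives
\begin{equation}\label{eq:sums}
\sum_{v\succeq w}\frac{f_v^2}{q_v}\leq2,\qquad\sum_{v\succeq w}\frac{f_v^2}{q_v^2}\leq\frac2{\sigma_w}.
\end{equation}
We prove, by induction from the leaves to the root, that
\begin{equation}\label{eq:ind}
F_w(\psi^w_u)\leq2f_u\qquad\text{for all }u\succeq w.
\end{equation}

Split the vertices $v\succeq w$ into blocks: the single vertex $w$, and the subtrees of its children, if there are any. The block diagonal part of $H^w$ has an orthonormal eigenbasis $e_v$ with eigenvalues $\nu_v$. Here $e_w=\mathbf e_w$ and $\nu_w=H_{ww}$. If $v$ lies in the subtree of a child $w'$, then $e_v=\psi_v^{w'}$ and $\nu_v=\mu_v^{w'}$. We have $F_w(e_w)=f_w$, and the induction hypothesis gives $F_w(e_v)=\lambda F_{w'}(e_v)\leq f_v$ for the other $v$.

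A path between two different blocks passes through $w$. Hence the remaining part $V$ of $H^w$ satisfies
\[
|\langle e_v,Ve_{v'}\rangle|\leq\eta F_w(e_v)F_w(e_{v'})\leq\eta f_vf_{v'}.
\]
Write $\psi^w_u=\sum c_ve_v$ and $S=\sum f_v|c_v|$. The eigenvalue equation gives
\begin{equation}\label{eq:coef}
|\mu^w_u-\nu_v|\,|c_v|\leq\eta f_vS\qquad\text{for all }v\succeq w.
\end{equation}

By \eqref{eq:adm}, $|\mu^w_u-\kappa_u|\leq\gamma q_u/4$ and $|\nu_v-\kappa_v|\leq\gamma q_v/4$. For $v\neq u$, Lemma \ref{lem:sep} gives $|\kappa_u-\kappa_v|\geq\gamma\max(q_u,q_v)$. Thus $|\mu^w_u-\nu_v|\geq\gamma q_v/2$, and
\[
|c_v|\leq\frac{2\eta S}{\gamma}\,\frac{f_v}{q_v}\qquad(v\neq u).
\]
The first sum in \eqref{eq:sums} now yields $S\leq f_u+4\eta S/\gamma$. So $S\leq2f_u$ if $\eta_0\leq\gamma/8$. Since $F_w(\psi^w_u)\leq S$, this proves \eqref{eq:ind}.

The second sum in \eqref{eq:sums} yields $\sum_{v\neq u}c_v^2\leq C\eta^2f_u^2/\sigma_w\leq C\eta^2$. For small $\eta_0$ we can thus choose the sign of $\psi^w_u$ so that $c_u\geq\frac12$. Using $\sigma_v\leq\sigma_w$, and then \eqref{eq:coef} with $v=u$, we obtain
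\[
\big\|\sqrt\sigma\,(\psi^w_u-e_u)\big\|_{\ell^2}\leq C\eta\sqrt{\sigma_u}\,(2\lambda)^{d(u,w)},\qquad
|\mu^w_u-\nu_u|\leq4\eta\sigma_u(2\lambda)^{2d(u,w)}.
\]

These inequalities bound the change of the $u$-th eigenvector and eigenvalue in one step towards the root. Summing the first over all $w\preceq u$ gives \eqref{eq:loc}. For the eigenvalues, recall that $\mu^*_u=\kappa_u$ and that $(2\lambda)^2\leq1/(2B)$. Summing the second inequality over the strict ancestors of $w$ gives $|\mu^w_u-\kappa_u|\leq8\eta\sigma_uB^{-d(u,w)}$. Summing it over all $w\preceq u$ gives $|H_{uu}-\kappa_u|\leq8\eta\sigma_u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inverse}]
Let $\mathcal E$ be the convex set $\{\|E\|_\lambda\leq\eta_0\}$, and let $Z$ be the set of admissible pairs with $E\in\mathcal E$. The set $Z$ is compact. If $8\eta_0<\tau$, then all the inequalities \eqref{eq:adm} are strict on $Z$, by Lemma \ref{lem:apriori}. Near any of its points, $Z$ is therefore defined by the equations $\mu^*_u=\kappa_u$ alone.

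These eigenvalues are simple, and their first variations are
\begin{equation}\label{eq:var}
\dot\mu^*_u=\sum_v\psi^*_u(v)^2\,\dot\delta_v+\langle\psi^*_u,\dot E\psi^*_u\rangle .
\end{equation}
By \eqref{eq:loc},
\[
\sum_v\sigma_v\,\big|\psi^*_u(v)^2-\mathbf e_u(v)\big|\leq C\eta\sigma_u.
\]
So for small $\eta_0$ the Jacobian with respect to $\delta$ is within $\frac12$ of the identity in the norm $\max_v|\delta_v|/\sigma_v$. By the implicit function theorem, the projection $Z\to\mathcal E$ is a local homeomorphism. As $Z$ is compact and $\mathcal E$ is connected, it is a covering.

The pair $(0,0)$ is admissible, and Lemma \ref{lem:apriori} with $\eta=0$ shows that it is the only point over $E=0$. Hence $Z$ is the graph of a smooth function $\delta(E)$ with $\delta(0)=0$.

Finally, $\sum_v\lambda^{d(u,v)}\leq C$. Schur's test and \eqref{eq:loc} therefore bound the last term of \eqref{eq:var} by $C\sigma_u\|\dot E\|_\lambda$. Along $Z$ we have $\dot\mu^*_u=0$, and so $|\dot\delta_v|\leq C_0\sigma_v\|\dot E\|_\lambda$. Integrating along segments in $\mathcal E$ completes the proof.
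\end{proof}

\end{document}
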